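\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\CT{\operatorname{CT}}
\newcommand\Ehr{\operatorname{Ehr}}
\newcommand\DW{\operatorname{DW}}
\newcommand\SYT{\operatorname{SYT}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Thr{\operatorname{Th}}
\newcommand\FF{\mathcal{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\ii{\mathrm{i}}
\renewcommand\vec[1]{\mathbf{#1}}

\title[Negative coefficients of $(q,t)$-Ehrhart functions]{Negative coefficients of $(q,t)$-Ehrhart functions of flow polytopes of threshold graphs}
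\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, M\'esz\'aros, and Morales associated to every connected threshold graph a
polynomial in $q$ and $t$, defined as a weighted count of the lattice points of
a flow polytope. It refines the number of spanning trees, and for a complete
graph it is the Hilbert series of the space of diagonal harmonics. They
conjectured that its coefficients are nonnegative. We disprove this conjecture.
For every fixed clique number at least $8$, almost all connected threshold
graphs are counterexamples. The proof uses constant term identities, standard
Young tableaux, and a scaling limit.
\end{abstract}

\maketitle

\section{Introduction}

Lattice points of flow polytopes are closely related to diagonal harmonics.
Haiman \cite{Haiman} proved that the space of diagonal harmonics of the
symmetric group $S_n$ has dimension $(n+1)^{n-1}$, the number of spanning trees
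of the complete graph $K_{n+1}$. Haglund \cite{Haglund} expressed its bigraded
Hilbert series as a weighted sum over Tesler matrices, which are the lattice
points of a flow polytope of $K_{n+1}$, see \cite{AGHRS,MMR}. The individual
weights have coefficients of both signs, but all negative terms cancel in the
sum.

Liu, M\'esz\'aros, and Morales \cite{LMM} extended this sum from complete graphs
to threshold graphs. They showed that its specializations at $t=1$, $t=0$, and
$t=q^{-1}$ have nonnegative coefficients, and they conjectured that the same is
true without specializing. In this paper we show that the conjecture is false.
We begin with the definitions.

Let $G$ be a graph on $\{0,1,\dots,n\}$ in which every edge is directed from its
larger endpoint to its smaller endpoint, and let
$\vec a=(a_1,\dots,a_n)\in\ZZ_{>0}^n$. An \emph{$\vec a$-flow} is an assignment
$f$ of nonnegative real numbers to the edges such that, at each vertex $j\ge1$,
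the outflow exceeds the inflow by $a_j$. The $\vec a$-flows form the \emph{flow
polytope} $\FF_G(\vec a)$. Put $M=(1-q)(1-t)$, and let $p(f)$ be the number of
edges $e$ with $f(e)>0$. Every vertex $j\ge1$ has positive outflow, so
$p(f)\ge n$. The \emph{$(q,t)$-Ehrhart function} is the polynomial
\begin{equation}\label{eq:def}
\Ehr_{q,t}(\FF_G(\vec a))=\sum_{f}(-M)^{p(f)-n}
\prod_{e:\,f(e)>0}\frac{q^{f(e)}-t^{f(e)}}{q-t},
\end{equation}
where the sum is over the integer points $f$ of $\FF_G(\vec a)$.

A \emph{threshold graph} is a graph that can be built from one vertex by
repeatedly adding an isolated vertex or a vertex adjacent to all previous
vertices. Equivalently, its vertices can be split into a clique and an
independent set whose neighborhoods are nested \cite{MP}. As in \cite{LMM}, the
vertices are labeled $0,1,\dots,n$ in weakly decreasing order of degree. For a
connected threshold graph $G$ we write
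\[
E_G(q,t)=\Ehr_{q,t}(\FF_G(1,\dots,1)).
\]

For $\vec c=(c_0,\dots,c_m)\in\ZZ_{\ge0}^{m+1}$, let $\Thr(\vec c)$ be the
threshold graph consisting of the following vertices, see Figure~\ref{fig:Th}:
\begin{itemize}
\item the vertices $0,1,\dots,m$, which form a clique;
\item for each $0\le d\le m$, exactly $c_d$ further vertices with neighborhood
$\{0,1,\dots,d\}$.
\end{itemize}
The \emph{clique number} of a graph is the size of its largest clique. Every
connected threshold graph with clique number $m+2$ is isomorphic to
$\Thr(\vec c)$ for a unique $\vec c\in\ZZ_{\ge0}^{m+1}$ with $c_m\ge1$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.4,shorten >=2pt]
\foreach \x in {0,...,5}{
  \draw[fill] (\x,0) circle [radius=0.035];
  \node[below,font=\scriptsize] at (\x,-0.06) {$\x$};}
\draw[->] (1,0) -- (0,0);
\draw[->] (2,0) -- (1,0);
\draw[->] (3,0) -- (2,0);
\draw[->] (2,0) to [out=160,in=20] (0,0);
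\draw[->] (3,0) to [out=160,in=20] (1,0);
\draw[->] (3,0) to [out=145,in=35] (0,0);
\draw[->] (4,0) to [out=-145,in=-35] (1,0);
\draw[->] (4,0) to [out=-140,in=-40] (0,0);
\draw[->] (5,0) to [out=135,in=50] (0,0);
\end{tikzpicture}
\caption{The threshold graph $\Thr(1,1,1)$.}
\label{fig:Th}
\end{figure}

It is shown in \cite{LMM} that $E_G(1,1)$ is the number of spanning trees of
$G$. For example, $G=\Thr(0,2)$ is $K_4$ with one edge removed. It has $8$
spanning trees, and
\[
E_G(q,t)=1+2q+2t+q^2+qt+t^2 .
\]

\begin{conjecture}[Liu, M\'esz\'aros, and Morales \cite{LMM}]\label{conj:LMM}
For every connected threshold graph $G$, the polynomial $E_G(q,t)$ has
nonnegative coefficients.
\end{conjecture}

Our main theorem says that Conjecture~\ref{conj:LMM} fails for almost all graphs
with a given clique number $k\ge8$, and that it fails even after setting $t=q$.

\begin{theorem}\label{thm:main}
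Fix $k\ge8$. Among the isomorphism classes of connected threshold graphs $G$
with $n+1$ vertices and clique number $k$, the proportion for which $E_G(q,q)$
has a negative coefficient tends to $1$ as $n\to\infty$.
\end{theorem}

Thus $E_G(q,t)$ is in general neither the Hilbert series of a bigraded vector
space nor the generating function for a pair of statistics on spanning trees.
The proof is effective and gives the following counterexample, whose size we
have not tried to optimize.

\begin{theorem}\label{thm:explicit}
Let $c=10^{150}$ and $G=\Thr(0,2c,3c,4c,5c,6c,7c)$. Then $E_G(q,q)$ has a
negative coefficient.
\end{theorem}

Our approach resembles the method used by Jang and Kim \cite{JK} for caracol
graphs. They write a count of integer flows as a constant term in which $k$
repeated edges become the $k$th power of a simple factor, and then split the
constant term into pieces indexed by Dyck paths. We treat repeated vertices in
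the same way, so that the number of variables stays fixed while the graph grows.
Our pieces are indexed by words coming from standard Young tableaux. Where Jang
and Kim sum the pieces with a cyclic lemma, we isolate one piece and show that
it is too large to be compatible with positivity. For complete graphs, constant
term formulas for \eqref{eq:def} are due to Garsia, Haglund, and Xin \cite{GHX},
and their evaluation as sums over tableaux is due to Gorsky and Negu\c{t}
\cite{GN}. The choice of the piece is motivated by an observation on flag
Hilbert schemes in \cite{GNR}, see Remark~\ref{rem:flag}.

Here is an outline of the paper. In Section~\ref{sec:CT} we express $E_G(q,t)$
as a constant term. In Section~\ref{sec:words} we decompose it according to
diagonal words. In Section~\ref{sec:limit} we compute a scaling limit and prove
Theorem~\ref{thm:main}. The proof shows that, for almost all of these graphs,
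the total size of the negative coefficients exceeds any fixed multiple of the
number of spanning trees. In Section~\ref{sec:more} we prove
Theorem~\ref{thm:explicit} and two further results:
\begin{itemize}
\item Positivity also fails for the complete graph $K_{m+1}$ with decreasing net
flows, for every $m\ge6$.
\item For almost all graphs in Theorem~\ref{thm:main}, the coefficients of
$E_G(q,q)$ change sign at least $\delta_{k-2}$ times, where
$\delta_m\sim\frac{\sqrt2}{3}m^{3/2}$.
\end{itemize}
Our method does not decide Conjecture~\ref{conj:LMM} for graphs with clique
number at most $7$.

\section{Constant term identities}\label{sec:CT}

In this section we write the $(q,t)$-Ehrhart function of $\Thr(\vec c)$ as a
constant term in $m$ variables. We allow arbitrary positive net flows on the
clique.

Fix $m\ge1$. For $\vec a\in\ZZ_{>0}^m$ and $\vec c\in\ZZ_{\ge0}^{m+1}$, let
\[
E_{\vec a,\vec c}(q,t)=\Ehr_{q,t}\bigl(\FF_{\Thr(\vec c)}(a_1,\dots,a_m,1,\dots,1)\bigr),
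\]
and put
\[
N=\sum_{j=1}^m a_j+\sum_{d=0}^m c_d,\qquad \Pi=\prod_{d=0}^m(d+1)^{c_d}.
\]
Thus $N$ is the total flow into the vertex $0$. We use variables
$z_1,\dots,z_m$, and we always set $z_0=1$. Let
\begin{equation}\label{eq:omega}
\omega(x)=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}
=1-M\sum_{b\ge1}\frac{q^b-t^b}{q-t}\,x^b .
\end{equation}
For a polynomial $\Phi(z_1,\dots,z_m)$ divisible by $z_1\cdots z_m$, define
\[
\LL_{q,t}(\Phi)=\CT_{z_1}\cdots\CT_{z_m}\ \Phi\prod_{0\le i<j\le m}\omega(z_i/z_j),
\]
where each factor is expanded as in \eqref{eq:omega} and $\CT_z$ denotes the
constant term in $z$.

\begin{proposition}\label{prop:CT}
We have $E_{\vec a,\vec c}(q,t)=(-M)^{-m}\LL_{q,t}(\Phi_{\vec a,\vec c})$, where
\[
\Phi_{\vec a,\vec c}=\prod_{j=1}^m z_j^{a_j}\prod_{d=0}^m(z_0+z_1+\dots+z_d)^{c_d}.
\]
\end{proposition}

\begin{proof}
A vertex outside $\{0,\dots,m\}$ has no incoming edges and has net flow $1$. In
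an integer flow it sends one unit to exactly one neighbor $i$, and we record
this choice by $z_i$. These choices give the product
$\prod_d(z_0+\dots+z_d)^{c_d}$. They account for $n-m$ edges with positive flow,
each contributing the factor $1$ to the product in \eqref{eq:def}. Hence
$p(f)-n=p'(f)-m$, where $p'(f)$ is the number of edges inside $\{0,\dots,m\}$
with positive flow.

For $0\le i<j\le m$, record a flow $b$ from $j$ to $i$ by $(z_i/z_j)^b$. By
\eqref{eq:omega}, the weighted sum over $b$, including a factor $-M$ when $b>0$,
is $\omega(z_i/z_j)$. After multiplying by $\prod_j z_j^{a_j}$, the exponent of
$z_j$ is $a_j$ plus the inflow minus the outflow at $j$. The constant term
therefore selects exactly the integer points of the flow polytope.
\end{proof}

We will use the following description of $\LL_{q,t}$ by residues. Put
$F_m=\Phi/(z_1\cdots z_m)$, and for $j=m,\dots,1$ define
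\begin{equation}\label{eq:rec}
F_{j-1}(z_1,\dots,z_{j-1})=\sum\Res_{z}\ F_j(z_1,\dots,z_{j-1},z)
\prod_{i=0}^{j-1}\frac{(z-z_i)(z-qtz_i)}{(z-qz_i)(z-tz_i)},
\end{equation}
where the sum is over all poles $z\in\CC$. This sum is the coefficient of
$z^{-1}$ in the expansion at $z=\infty$. Hence each $F_j$ is a polynomial in
$z_1,\dots,z_j,q,t$, and $F_0=\LL_{q,t}(\Phi)$.

We also need a bound for the sum of the coefficients.

\begin{lemma}\label{lem:at1}
We have $0<E_{\vec a,\vec c}(1,1)\le m!\,N^m\,\Pi$.
\end{lemma}

\begin{proof}
At $q=t=1$ only the flows with $p(f)=n$ contribute to \eqref{eq:def}. Such a
flow is determined by choosing one outgoing edge at each vertex $j\ge1$, which
can be done in $m!\,\Pi$ ways. Its weight is the product of its positive values.
The $m$ values inside $\{0,\dots,m\}$ are at most $N$, and the others equal $1$.
\end{proof}

\section{Diagonal words}\label{sec:words}

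In this section we write $\LL_{q,q}(\Phi)$ as a sum of integrals indexed by
certain words.

We identify a partition $\nu=(\nu_0\ge\dots\ge\nu_{\ell-1}>0)$ with the set of
cells $(i,j)$ such that $0\le j<\ell$ and $0\le i<\nu_j$. Let $\SYT_m$ be the set
of standard Young tableaux with $m+1$ cells and entries $0,1,\dots,m$. If the
entry $k$ of $T\in\SYT_m$ lies in the cell $(i,j)$, we put
\[
\chi_k(T)=q^it^j,\qquad w_k(T)=i+j .
\]
The \emph{diagonal word} of $T$ is $w(T)=(w_1(T),\dots,w_m(T))$. Let $\DW_m$ be
the set of these words. It is a subset of
\[
W_m=\{(w_1,\dots,w_m)\in\ZZ^m: 1\le w_j\le j\}.
\]
For $w\in W_m$ we set $w_0=0$. For example,
$\DW_3=\{112,121,123\}$.

Let $w^*$ consist of the first $m$ letters of the infinite word
\[
1,1,\ 2,2,2,\ 3,3,3,3,\ \dots,
\]
in which the letter $k$ occurs $k+1$ times. Filling the diagonals $i+j=k$ one
after another shows that $w^*\in\DW_m$.

\begin{lemma}\label{lem:min}
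If $\lambda_1>\dots>\lambda_m>0$, then $\lambda\cdot w>\lambda\cdot w^*$ for
every $w\in\DW_m$ with $w\ne w^*$.
\end{lemma}

\begin{proof}
There are only $k+1$ cells on the diagonal $i+j=k$, so
$w_1+\dots+w_j\ge w_1^*+\dots+w_j^*$ for all $j$. At least one of these
inequalities is strict. With $\lambda_{m+1}=0$, we obtain
\[
\lambda\cdot(w-w^*)=\sum_{j=1}^m(\lambda_j-\lambda_{j+1})\sum_{i=1}^j(w_i-w_i^*)>0.
\qedhere
\]
\end{proof}

The next lemma is a form of the residue evaluation in \cite{GN}. We include the
short proof.

\begin{lemma}\label{lem:SYT}
Fix $q\in\CC\setminus\{0\}$ with $q^i\ne1$ for $1\le i\le m$. There are rational
functions $A_T(t)$, independent of $\Phi$, such that for all but finitely many
$t\in\CC$,
\[
\LL_{q,t}(\Phi)=\sum_{T\in\SYT_m}A_T(t)\,\Phi(\chi_1(T),\dots,\chi_m(T)).
\]
\end{lemma}

\begin{proof}
For all but finitely many $t$, the numbers $q^it^j$ with $0\le i,j\le m$ are
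distinct. For a partition $\nu$ with $\ell$ rows, telescoping along the rows
gives
\[
\prod_{(i,j)\in\nu}\frac{(z-q^it^j)(z-q^{i+1}t^{j+1})}{(z-q^{i+1}t^j)(z-q^it^{j+1})}
=\frac{z-1}{z-t^{\ell}}\prod_{j=0}^{\ell-1}\frac{z-q^{\nu_j}t^{j+1}}{z-q^{\nu_j}t^{j}} .
\]
If $\nu_{j-1}=\nu_j$, the factor $z-q^{\nu_j}t^j$ cancels. Hence, when $\nu$ has
at most $m$ cells, every pole is simple and has the form $q^it^j$ for a cell
$(i,j)$ that can be added to $\nu$.

Now apply \eqref{eq:rec} for $j=1,2,\dots,m$ in this order. It expresses the
value of $F_{j-1}$ at a tableau with $j$ cells as a linear combination of the
values of $F_j$ at the tableaux obtained by adding one cell. The coefficients
are rational in $t$ and independent of $\Phi$, and the lemma follows.
\end{proof}

At $t=q$ the poles collide, and we replace the residues by integrals. Fix radii
$0<\rho_1<\dots<\rho_m<1/2$, set $v_0=0$, and write
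\[
\oint H\,dv=\frac1{(2\pi\ii)^m}\int_{|v_1|=\rho_1}\cdots\int_{|v_m|=\rho_m}H\,dv_m\cdots dv_1 .
\]
If $t=q=e^{-\varepsilon}$, then $\omega(e^{\varepsilon x})$ is equal to
\[
K_\varepsilon(x)=\frac{\sinh(\varepsilon x/2)\,\sinh(\varepsilon(x-2)/2)}{\sinh^2(\varepsilon(x-1)/2)},
\qquad\text{and we put}\qquad K_0(x)=\frac{x(x-2)}{(x-1)^2}.
\]
For $w\in W_m$ and $\varepsilon\in\CC$ with $|\varepsilon|\le1/(m+1)$, let
\[
\Omega_{w,\varepsilon}(v)=\prod_{0\le i<j\le m}K_\varepsilon(w_j-w_i+v_j-v_i).
\]
Collecting the factors that vanish or have a pole at $v=0$, we can write
\begin{equation}\label{eq:RU}
\Omega_{w,\varepsilon}=R_w\,U_{w,\varepsilon},\qquad
R_w(v)=\frac{\prod_{i<j,\ w_j-w_i\in\{0,2\}}(v_j-v_i)}{\prod_{i<j,\ w_j-w_i=1}(v_j-v_i)^2},
\end{equation}
where $0\le i<j\le m$ in both products. The function $U_{w,\varepsilon}$ is
analytic on the polydisc $|v_j|<1/2$, and $U_{w,\varepsilon}(0)\neq0$.

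The function $R_w$ is homogeneous. We denote its degree by $-D(w)-m$. If $H$ is
a homogeneous polynomial, the substitution $v\mapsto e^{\ii\theta}v$ shows that
\begin{equation}\label{eq:hom}
\oint H R_w\,dv=0\qquad\text{unless }\deg H=D(w).
\end{equation}
For a vector $y$ we write $e^{-\varepsilon y}$ for
$(e^{-\varepsilon y_1},\dots,e^{-\varepsilon y_m})$.

\begin{proposition}\label{prop:words}
Let $0<|\varepsilon|\le1/(m+1)$ and $q=e^{-\varepsilon}$. Then
\[
E_{\vec a,\vec c}(q,q)=\left(\frac{\varepsilon}{(1-q)^2}\right)^m
\sum_{w\in\DW_m}\oint\Phi_{\vec a,\vec c}\bigl(e^{-\varepsilon(w+v)}\bigr)\,\Omega_{w,\varepsilon}(v)\,dv .
\]
\end{proposition}

\begin{proof}
For $w\in W_m$ let
$J_w(\Phi)=\oint\Phi(e^{-\varepsilon(w+v)})\,\Omega_{w,\varepsilon}(v)\,dv$. We
first show that
\begin{equation}\label{eq:allw}
\LL_{q,q}(\Phi)=(-\varepsilon)^m\sum_{w\in W_m}J_w(\Phi).
\end{equation}
The map $y\mapsto e^{-\varepsilon y}$ is injective on the disc $|y|\le m+1$. Put
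$z_j=e^{-\varepsilon y_j}$ with $y_0=0$, and let $\Gamma_j$ be the union of the
circles $|y-k|=\rho_j$ for $1\le k\le j$. Suppose that $y_i\in\Gamma_i$ for
$1\le i<j$. When $t=q$, the poles in \eqref{eq:rec} correspond to the points
$y_i+1$ for $0\le i<j$. Since the radii increase, each of these points lies
inside exactly one circle of $\Gamma_j$. The sum of residues in \eqref{eq:rec}
is therefore an integral over $y_j\in\Gamma_j$. Using
$dz_j=-\varepsilon z_j\,dy_j$ and choosing one circle from each $\Gamma_j$, we
obtain \eqref{eq:allw}.

By Proposition~\ref{prop:CT} it remains to show that $J_w(\Phi)=0$ for
$w\in W_m\setminus\DW_m$. The points $e^{-\varepsilon u}$, $u\in W_m$, are
distinct and have nonzero coordinates. Let $r$ be a large integer. By the
Chinese remainder theorem there is a polynomial $\Psi$ divisible by
$z_1\cdots z_m$ such that $\Psi-\Phi$ vanishes to order at least $r$ at
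$e^{-\varepsilon w}$, and $\Psi$ vanishes to order at least $r$ at
$e^{-\varepsilon u}$ for every $u\ne w$. If $r>D(u)$ for all $u\in W_m$, then
\eqref{eq:RU}, \eqref{eq:hom}, and \eqref{eq:allw} give
\[
\LL_{q,q}(\Psi)=(-\varepsilon)^mJ_w(\Phi).
\]
On the other hand, $w(T)\ne w$ for every $T\in\SYT_m$, so
$\Psi(\chi_1(T),\dots,\chi_m(T))=O(|t-q|^r)$ as $t\to q$. If $r$ also exceeds
the order of the pole of every $A_T$ at $t=q$, then Lemma~\ref{lem:SYT} gives
$\LL_{q,t}(\Psi)\to0$. Since $\LL_{q,t}(\Psi)$ is a polynomial in $t$, we get
$\LL_{q,q}(\Psi)=0$, as required.
\end{proof}

\section{A scaling limit}\label{sec:limit}

In this section we let the total flow $N$ tend to infinity and prove
Theorem~\ref{thm:main}. For $w\in\DW_m$, define
\[
P_w(\lambda)=\oint e^{-\lambda\cdot v}\,\Omega_{w,0}(v)\,dv .
\]
By \eqref{eq:RU} and \eqref{eq:hom}, this is a polynomial in
$\lambda_1,\dots,\lambda_m$ of degree at most $D(w)$, and its homogeneous part
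of degree $D(w)$ is
\begin{equation}\label{eq:top}
U_{w,0}(0)\oint e^{-\lambda\cdot v}R_w(v)\,dv .
\end{equation}

For the word $w^*$ this integral has a product formula. Let $h=w_m^*$, and put
\[
S_k=\{0\le j\le m: w_j^*=k\},\qquad r_k=|S_k|.
\]
Then $r_k=k+1$ for $-1\le k<h$, and $1\le r_h\le h+1$. Let
\[
D_m=\sum_{k=1}^h\sum_{i=1}^{r_k}(k+1-i).
\]

\begin{lemma}\label{lem:product}
We have $D(w^*)=D_m$ and
\[
\oint e^{-\lambda\cdot v}R_{w^*}(v)\,dv=(-1)^{D_m}\prod_{k=1}^h
\frac{\prod_{j\in S_k}\lambda_j^{k+1-r_k}\prod_{i,j\in S_k,\ i<j}(\lambda_i-\lambda_j)}
{\prod_{i=1}^{r_k}(k+1-i)!}.
\]
\end{lemma}

\begin{proof}
Let $v^{(k)}=(v_j)_{j\in S_k}$ and $\Delta_k=\prod_{i,j\in S_k,\ i<j}(v_j-v_i)$.
Since $w^*$ is weakly increasing, $R_{w^*}=B_1\cdots B_h$, where
\[
B_k=\Delta_k\prod_{j\in S_k}\frac{\prod_{i\in S_{k-2}}(v_j-v_i)}{\prod_{i\in S_{k-1}}(v_j-v_i)^2}.
\]
The degree of $B_k$ is $\binom{r_k}2-(k+1)r_k$. Since $m=r_1+\dots+r_h$, this
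gives $D(w^*)=\sum_{k=1}^h\bigl(kr_k-\binom{r_k}{2}\bigr)=D_m$.

Put $g_k=\exp(-\sum_{j\in S_k}\lambda_jv_j)$. Let $H_k(v^{(k-2)},v^{(k-1)})$ be
the integral of $\prod_{l=k}^h g_lB_l$ over the variables
$v^{(k)},\dots,v^{(h)}$, and let $H_{h+1}=1$. Since $S_{-1}=\emptyset$ and
$v_0=0$, the integral in the lemma is $H_1(0,0)$. For $k<h$, the function
$H_{k+1}(0,v^{(k)})$ is symmetric in $v^{(k)}$, and it is analytic when these
variables have absolute value less than $\min_{j\in S_{k+1}}\rho_j$. Setting
$v^{(k-2)}$ and $v^{(k-1)}$ equal to zero turns $B_k$ into
$\Delta_k\prod_{j\in S_k}v_j^{-k-1}$. Hence
\begin{equation}\label{eq:Hk}
H_k(0,0)=\Bigl[\prod_{j\in S_k}v_j^k\Bigr]\ g_k\,\Delta_k\,H_{k+1}(0,v^{(k)}),
\end{equation}
where the brackets denote the coefficient of a monomial.

We claim that $H_{k+1}(0,v^{(k)})$ can be replaced by $H_{k+1}(0,0)$ in
\eqref{eq:Hk}. This is clear for $k=h$, so let $k<h$. The monomial and
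$H_{k+1}(0,v^{(k)})$ are symmetric, and $\Delta_k$ is antisymmetric. We may
therefore replace $g_k$ by its antisymmetrization, which is divisible by
$\Delta_k$. Since $r_k=k+1$, the degree of $\Delta_k^2$ is $k(k+1)$, which is
already the degree of the monomial. Thus only the constant term of
$H_{k+1}(0,v^{(k)})$ contributes, and the claim follows.

Write $S_k=\{j_1<\dots<j_r\}$. Expanding $\Delta_k$ as a Vandermonde determinant,
we obtain
\[
H_k(0,0)=H_{k+1}(0,0)\,
\det\left(\frac{(-\lambda_{j_l})^{k+1-i}}{(k+1-i)!}\right)_{i,l=1}^{r}.
\]
After removing common factors from the rows and columns, this is again a
Vandermonde determinant. Taking the product over $k$ gives the formula.
\end{proof}

Define $\delta_m=D_m-m$. This is the sum of the first $m$ terms of the sequence
\[
0,-1,\quad 1,0,-1,\quad 2,1,0,-1,\quad 3,2,1,0,-1,\quad\dots,
\]
so its first values are as follows.
\[
\begin{array}{c|cccccccccc}
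m&1&2&3&4&5&6&7&8&9&10\\ \hline
\delta_m&0&-1&0&0&-1&1&2&2&1&4
\end{array}
\]
From the third block on, every nonempty initial segment of a block has sum at
least $2$. Hence
\begin{equation}\label{eq:delta}
\delta_m\ge1\qquad\text{for all }m\ge6 .
\end{equation}
Moreover $m\sim h^2/2$ and $D_m\sim h^3/6$, so
$\delta_m\sim\frac{\sqrt2}{3}m^{3/2}$.

\begin{remark}\label{rem:flag}
The number $D_m$ is the dimension of a product of flag varieties. This product
parametrizes the chains of ideals in $\CC[x,y]$ of colengths $1,\dots,m+1$ in
which every ideal lies between two consecutive powers of $(x,y)$. Gorsky,
Negu\c{t}, and Rasmussen \cite{GNR} observed that, because of such chains, the
punctual flag Hilbert scheme can have dimension greater than its expected
dimension, which here is $m$. This motivates \eqref{eq:delta}, but our proofs
use no geometry.
\end{remark}

Call a sequence of pairs $(\vec a,\vec c)$, with $m$ fixed, \emph{admissible} if
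$N\to\infty$ and the limits
\begin{equation}\label{eq:lambda}
\lambda_j=\lim\frac1N\Bigl(a_j+\sum_{d=j}^m\frac{c_d}{d+1}\Bigr)\qquad(1\le j\le m)
\end{equation}
exist and satisfy $\lambda_1>\dots>\lambda_m>0$. The \emph{degree} of a Laurent
polynomial is the largest exponent that occurs in it.

\begin{proposition}\label{prop:limit}
Along an admissible sequence, the functions
\[
f_{\vec a,\vec c}(s)=\frac{E_{\vec a,\vec c}(e^{-s/N},e^{-s/N})}{N^m\,\Pi}
\]
converge locally uniformly on $\CC$ to an entire function $Z(s)$. For $s\ne0$ it
is a finite sum
\begin{equation}\label{eq:Z}
Z(s)=\sum_{\beta}e^{-\beta s}Q_\beta(s)
\end{equation}
over distinct real numbers $\beta$, where the $Q_\beta$ are Laurent polynomials.
For $\beta^*=\lambda\cdot w^*$, the degree of $Q_{\beta^*}$ is exactly
$\delta_m$.
\end{proposition}

\begin{proof}
Let $s$ range over a compact subset of $\CC\setminus\{0\}$, and put
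$\varepsilon=s/N$. For bounded $y_1,\dots,y_m$ we have
\[
\frac{1+e^{-\varepsilon y_1}+\dots+e^{-\varepsilon y_d}}{d+1}
=\exp\Bigl(-\varepsilon\,\frac{y_1+\dots+y_d}{d+1}+O(N^{-2})\Bigr).
\]
Since $c_d\le N$, it follows that
$\Phi_{\vec a,\vec c}(e^{-\varepsilon y})/\Pi\to e^{-s\lambda\cdot y}$
uniformly. We also have $\Omega_{w,\varepsilon}\to\Omega_{w,0}$ uniformly on the
contour, and $\varepsilon/(N(1-e^{-\varepsilon})^2)\to1/s$. By
Proposition~\ref{prop:words}, $f_{\vec a,\vec c}$ converges locally uniformly on
$\CC\setminus\{0\}$ to
\[
Z(s)=s^{-m}\sum_{w\in\DW_m}e^{-s\lambda\cdot w}P_w(s\lambda).
\]
The functions $f_{\vec a,\vec c}$ are entire, so the maximum principle extends
the convergence to a neighborhood of $0$.

Grouping the words by the value of $\lambda\cdot w$ gives \eqref{eq:Z}. By
Lemma~\ref{lem:min}, $Q_{\beta^*}(s)=s^{-m}P_{w^*}(s\lambda)$. The numbers
$\lambda_j$ are distinct and nonzero, so \eqref{eq:top} and
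Lemma~\ref{lem:product} show that $P_{w^*}(s\lambda)$ has degree exactly $D_m$
in $s$.
\end{proof}

\begin{example}
For $m=2$ we have $\DW_2=\{11,12\}$, $P_{11}=2\lambda_1-2\lambda_2+6$, and
$P_{12}=-2\lambda_1-4\lambda_2-6$. Thus
\[
Z(s)=\frac{e^{-(\lambda_1+\lambda_2)s}}{s^2}
\Bigl(2(\lambda_1-\lambda_2)s+6-\bigl((2\lambda_1+4\lambda_2)s+6\bigr)e^{-\lambda_2s}\Bigr).
\]
Here $Z(0)=\lambda_2(2\lambda_1+\lambda_2)$, and $Q_{\beta^*}$ has degree
$\delta_2=-1$.
\end{example}

\begin{lemma}\label{lem:unbounded}
Let $Z$ be any function of the form \eqref{eq:Z}. If some $Q_\beta$ has positive
degree, then $Z(\ii y)$ is unbounded as $y\to+\infty$.
\end{lemma}

\begin{proof}
Let $d\ge1$ be the largest degree of the $Q_\beta$, and let $\gamma_\beta$ be
the coefficient of $s^d$ in $Q_\beta$. Then $Z(\ii y)=(\ii y)^d(g(y)+o(1))$,
where $g(y)=\sum_\beta\gamma_\beta e^{-\ii\beta y}$. The mean of $|g|^2$ over
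$[0,Y]$ tends to $\sum_\beta|\gamma_\beta|^2>0$ as $Y\to\infty$. Hence $g(y)$
does not tend to $0$.
\end{proof}

Let $\|E_{\vec a,\vec c}\|$ be the sum of the absolute values of the
coefficients of the one-variable polynomial $E_{\vec a,\vec c}(q,q)$. The sum of
its negative coefficients is $(E_{\vec a,\vec c}(1,1)-\|E_{\vec a,\vec c}\|)/2$.

\begin{theorem}\label{thm:norm}
Let $m\ge6$. Along every admissible sequence,
\[
\frac{\|E_{\vec a,\vec c}\|}{E_{\vec a,\vec c}(1,1)}\longrightarrow\infty .
\]
In particular, $E_{\vec a,\vec c}(q,q)$ has a negative coefficient for all but
finitely many terms of the sequence.
\end{theorem}

\begin{proof}
For real $y$, Lemma~\ref{lem:at1} gives
\[
|f_{\vec a,\vec c}(\ii y)|\le\frac{\|E_{\vec a,\vec c}\|}{N^m\,\Pi}
\le m!\,\frac{\|E_{\vec a,\vec c}\|}{E_{\vec a,\vec c}(1,1)} .
\]
The lower limit of the ratio is therefore at least $\sup_y|Z(\ii y)|/m!$. This
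supremum is infinite by Proposition~\ref{prop:limit}, \eqref{eq:delta}, and
Lemma~\ref{lem:unbounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=k-2\ge6$ and $\vec a=(1,\dots,1)$. If $G=\Thr(\vec c)$ has $n+1$
vertices, then $N=n$ and $E_G=E_{\vec a,\vec c}$. Fix $\eta>0$, and call $G$
\emph{balanced} if $c_d\ge\eta n$ for $1\le d\le m$. Every sequence of balanced
graphs with $n\to\infty$ has a subsequence along which all $c_d/n$ converge.
This subsequence is admissible, because
\[
\lambda_j-\lambda_{j+1}=\lim\frac{c_j}{(j+1)n}\ge\frac{\eta}{j+1}
\qquad(1\le j\le m,\ \lambda_{m+1}=0).
\]
By Theorem~\ref{thm:norm}, for any fixed $C\ge1$ all but finitely many balanced
graphs satisfy $\|E_G\|>C\,E_G(1,1)$. For these graphs $E_G(q,q)$ has a negative
coefficient.

The graphs in the theorem correspond to the $\binom{n-1}{m}$ vectors $\vec c$
with sum $n-m$ and $c_m\ge1$. At most $m(\eta n+1)n^{m-1}$ of them are not
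balanced. The upper limit of the proportion of graphs with
$\|E_G\|\le C\,E_G(1,1)$ is thus at most $m\cdot m!\,\eta$. Letting $\eta\to0$
finishes the proof.
\end{proof}

\section{More on the negative coefficients}\label{sec:more}

In this section we apply the same formulas to complete graphs, to sign changes,
and to the graph in Theorem~\ref{thm:explicit}.

\subsection{Complete graphs with decreasing net flows}
A conjecture of Haglund and Loehr, recorded in \cite{LMM}, states that
$\Ehr_{q,t}(\FF_{K_{m+1}}(\vec a))$ has nonnegative coefficients whenever
$a_1\ge\dots\ge a_m>0$. This is false for every $m\ge6$.

\begin{corollary}
Let $m\ge6$, and let $a_1>\dots>a_m>0$ be integers. For all sufficiently large
integers $r$, the polynomial $\Ehr_{q,q}(\FF_{K_{m+1}}(r\vec a))$ has a negative
coefficient.
\end{corollary}

\begin{proof}
We have $K_{m+1}=\Thr(0,\dots,0)$. The sequence $(r\vec a,\vec 0)$ is
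admissible, with $\lambda=\vec a/(a_1+\dots+a_m)$, so Theorem~\ref{thm:norm}
applies.
\end{proof}

\subsection{Sign changes}
We count the sign changes of a sequence after deleting its zero terms.

\begin{proposition}
Let $m\ge6$. For all but finitely many terms of an admissible sequence, the
coefficient sequence of $E_{\vec a,\vec c}(q,q)$ has at least $\delta_m$ sign
changes. The same bound holds for $E_G(q,q)$ for a proportion tending to $1$ of
the connected threshold graphs $G$ with $n+1$ vertices and clique number $m+2$.
\end{proposition}

\begin{proof}
Write $E_{\vec a,\vec c}(q,q)=\sum_j b_jq^j$. Suppose that there are fewer than
$\delta_m$ sign changes along a subsequence. For each of its terms there is a
nonzero real polynomial $\varphi_{\vec a,\vec c}$ of degree less than $\delta_m$
such that $\varphi_{\vec a,\vec c}(j/N)\,b_j\ge0$ for all $j$. Normalize it so
that the largest absolute value of its coefficients is $1$. Passing to a further
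subsequence, we may assume that $\varphi_{\vec a,\vec c}$ converges to a
polynomial $\varphi\ne0$ of degree less than $\delta_m$.

Let $\partial=d/ds$. The function
\[
g(s)=\varphi_{\vec a,\vec c}(-\partial)f_{\vec a,\vec c}(s)
=\frac{1}{N^m\,\Pi}\sum_j\varphi_{\vec a,\vec c}(j/N)\,b_j\,e^{-js/N}
\]
satisfies $|g(\ii y)|\le g(0)$ for real $y$. By Proposition~\ref{prop:limit}
these functions converge to $\varphi(-\partial)Z$, which is therefore bounded on
the imaginary axis. On the other hand,
\[
\varphi(-\partial)Z(s)=\sum_\beta e^{-\beta s}\,\varphi(\beta-\partial)Q_\beta(s).
\]
Let $r<\delta_m$ be the order of vanishing of $\varphi$ at $\beta^*$. Then
$\varphi(\beta^*-\partial)Q_{\beta^*}$ has degree $\delta_m-r\ge1$, which
contradicts Lemma~\ref{lem:unbounded}. The second statement follows by
considering balanced graphs, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{An explicit counterexample}
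A polynomial $F$ with nonnegative coefficients satisfies
\begin{equation}\label{eq:CS}
F(q)^2\le F(1)\,F(q^2)\qquad(q>0)
\end{equation}
by the Cauchy--Schwarz inequality. We show that this fails for the graph in
Theorem~\ref{thm:explicit}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Here $m=6$, $\vec a=(1,\dots,1)$, $c_0=0$, and $c_d=(d+1)c$ for $1\le d\le6$.
Put $F(q)=E_G(q,q)$ and $S=10^{50}$, so that $c=S^3$. Let
$\mu=(6,5,4,3,2,1)$. We have $w^*=(1,1,2,2,2,3)$ and $\mu\cdot w^*=32$. We will
show that
\begin{equation}\label{eq:est}
63\,s\le\frac{F(e^{-s/c})}{\Pi\,c^6\,e^{-32s}}\le65\,s\qquad\text{for }s\in\{S,2S\}.
\end{equation}

Apply Proposition~\ref{prop:words} with $\varepsilon=s/c\le2S^{-2}$ and
$\rho_j=j/s$. On the contour, $y=w+v$ satisfies $|y_j|\le7$. We use the bounds
\[
|e^x-1-x|\le|x|^2,\qquad|\log(1+x)-x|\le|x|^2,\qquad
\Bigl|\log\frac{\sinh x}{x}\Bigr|\le|x|^2\qquad(|x|\le1/2).
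\]
The first two give
\[
\left|\log\frac{1+e^{-\varepsilon y_1}+\dots+e^{-\varepsilon y_d}}{d+1}
+\varepsilon\,\frac{y_1+\dots+y_d}{d+1}\right|\le5(7\varepsilon)^2 .
\]
Since $\sum_dc_d=27c$ and $c\varepsilon^2\le4/S$, the ratio of
$\Phi_{\vec a,\vec c}(e^{-\varepsilon y})$ to $\Pi e^{-s\mu\cdot y}$ has a
logarithm of absolute value at most $26460/S+42\varepsilon$. By the third bound,
the corresponding quantity for $\Omega_{w,\varepsilon}/\Omega_{w,0}$ is at most
$84(8\varepsilon)^2$, and for $(\varepsilon/(1-e^{-\varepsilon}))^{12}$ it is at
most $7\varepsilon$. Hence
\begin{equation}\label{eq:I}
F(e^{-s/c})=\Pi\,c^6s^{-6}\sum_{w\in\DW_6}e^{-s\mu\cdot w}I_w,\qquad
I_w=\oint e^{-s\mu\cdot v+\theta_w(v)}\,\Omega_{w,0}(v)\,dv,
\end{equation}
where $|\theta_w(v)|\le10^5/S$ on the contour.

On the contour we have $|s\mu\cdot v|\le\sum_jj(7-j)=56$. Since
$K_0(x)=1-(x-1)^{-2}$, each of the $21$ factors of $\Omega_{w,0}$ has absolute
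value at most $2s^2$. By Lemma~\ref{lem:min}, the integer $\mu\cdot w$ is at
least $33$ for $w\neq w^*$. Since $|\DW_6|\le720$, we get
\begin{equation}\label{eq:others}
\sum_{w\ne w^*}e^{-s\mu\cdot w}|I_w|\le720\,e^{57}(2s^2)^{21}e^{-33s}\le e^{-32s}.
\end{equation}

It remains to estimate $I_{w^*}$. Among the $21$ pairs $0\le i<j\le6$, the
difference $w_j^*-w_i^*$ equals $0,1,2,3$ exactly $4,11,5,1$ times,
respectively. Thus $R_{w^*}$ has $9$ linear factors in its numerator and $22$ in
its denominator, and
\[
U_{w^*,0}(0)=(-2)^4\,(-1)^{11}\,2^5\cdot\tfrac34=-384 .
\]
The function $U_{w^*,0}(v)$ is a product of at most $84$ factors
$(l+v_j-v_i)^{\pm1}$ with nonzero integers $l$, and $|v_j-v_i|\le11/s$ on the
contour. So $|\log(U_{w^*,0}(v)/U_{w^*,0}(0))|\le84\cdot12/S$. Substituting
$v=u/s$ gives
\[
I_{w^*}=-384\,s^7\oint e^{-\mu\cdot u}R_{w^*}(u)\,(1+\xi(u))\,du,
\qquad|\xi(u)|\le10^6/S=10^{-44},
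\]
where the contour is now $|u_j|=j$. Lemma~\ref{lem:product} applies to this
contour too, by homogeneity. It shows that the integral without $\xi$ equals
\[
(-1)^7\cdot\frac{1}{1!\,0!}\cdot\frac{2}{2!\,1!\,0!}\cdot\frac{1}{3!}=-\frac16 .
\]
On this contour $1\le|u_j-u_i|\le11$ for $i<j$, so the contribution of $\xi$ to
the integral has absolute value at most
$6!\,e^{56}\,11^9\cdot10^{-44}<10^{-7}$. Therefore
$|I_{w^*}-64s^7|<10^{-4}s^7$. Together with \eqref{eq:I} and \eqref{eq:others},
this proves \eqref{eq:est}.

Finally, $N=27c+6\le28c$, so Lemma~\ref{lem:at1} gives
$F(1)\le720\cdot28^6\,\Pi c^6<10^{12}\,\Pi c^6$. If $F$ had nonnegative
coefficients, then \eqref{eq:CS} with $q=e^{-S/c}$ and \eqref{eq:est} would give
\[
(63\,S)^2\le10^{12}\cdot130\,S,
\]
which is false for $S=10^{50}$.
\end{proof}

\end{document}
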